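# The elicitation complexity of every polynomial statistic

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the elicitation complexity of every statistic that is the expectation of a U-statistic, on every convex class of distributions. It equals the dimension of the span of the statistic's influence functions. The answer is the same for identifiable reports, continuous reports and convex losses. Thus no loss in these classes improves on least-squares estimation of a vector of expectations. In the optimal dimension, every such loss with unique minimizers has Bregman form.

As applications, we obtain the exact complexity of all multivariate central moments and cumulants, and we prove the kurtosis conjecture of Lambert, Pennock and Shoham. We also show that mean absolute deviation, semivariance, CoVaR and marginal expected shortfall have infinite elicitation complexity, although two estimating equations identify each of them.

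## 1. Introduction

### 1.1 Setting

Let $\mathcal P$ be a convex set of probability measures on a space $\mathcal Y$. A *loss of dimension $d$* is a function $L:\mathcal R\times\mathcal Y\to\mathbb R$ with $\mathcal R\subseteq\mathbb R^d$. We require that $L(r,P)=E_PL(r,Y)$ is finite and that
$$\Gamma(P)=\arg\min_{r\in\mathcal R}L(r,P)$$
is nonempty for every $P\in\mathcal P$. The loss *indirectly elicits* a statistic $T$ if some function $\psi$ satisfies $\psi(r)=T(P)$ whenever $r\in\Gamma(P)$.

Some restriction is needed, because one real number can encode a whole distribution [FK21]. Call $L$ **regular** if it belongs to at least one of the following classes.

- **Identifiable** [FK21]. The map $\Gamma$ is single-valued. For some $\mathbb R^d$-valued $V$ and every $r\in\Gamma(\mathcal P)$, we have $\Gamma(P)=r$ exactly when $E_PV(r,Y)=0$.
- **Continuous** (compare [LPS08]). The map $\Gamma$ is single-valued and is continuous in the weights of every finite mixture of members of $\mathcal P$.
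- **Convex** [FFW21]. The set $\mathcal R$ and the functions $L(\cdot,y)$ are convex. Ties and nondifferentiable losses are allowed.

The *elicitation complexity* of $T$ in a class is the least dimension of a loss in that class that indirectly elicits $T$. It is $\infty$ if there is no such loss. We write $\operatorname{elic}(T)=e$ when the complexity equals $e$ **in each of the three classes**.

### 1.2 Previous results

Frongillo and Kash [FK21] determined the complexity of expectations and of broad classes of Bayes risks. Finocchiaro, Frongillo and Waggoner [FFW21] gave lower bounds for convex losses by finding flats inside a level set of $T$. A bound of that kind cannot exceed the number of estimating equations that identify $T$ together with its nuisance parameters.

Jia [J26] recently passed this barrier. Proving a conjecture of Frongillo and Kash, Jia showed that the univariate $n$th central moment has identifiable complexity $n$, although two equations identify it. That paper also treats standardized moments, and smooth or definable losses. Its proof uses the specific form of the central-moment polynomial. It does not cover general continuous reports or convex losses. In particular, it leaves open the conjecture of [LPS08] that kurtosis needs four continuous, separately elicitable coordinates.

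Fissler and Hoga [FH] proved that the pairs (VaR, CoVaR) and (VaR, MES) are identifiable but not elicitable. This does not exclude eliciting them with further auxiliary coordinates.

### 1.3 New results

A *polynomial statistic* has the form
$$T(P)=\int h\,dP^{\otimes m},$$
where $h:\mathcal Y^m\to\mathbb R^q$ is symmetric and integrable under every $P^{\otimes m}$. These are exactly the statistics that have an unbiased estimator from a fixed number of independent observations. They include all polynomials in finitely many expectations.

Put $h_P(y)=\int h(y,\cdot)\,dP^{\otimes(m-1)}$. The influence function of $T$ at $P$ is $m(h_P-T(P))$. Throughout, spans of functions on $\mathcal Y$ are taken modulo functions whose expectation is constant on $\mathcal P$. Define
$$\operatorname{rk}(T)=\dim\operatorname{span}\{\text{coordinates of }h_P:\ P\in\mathcal P\}.$$

**Theorem 1.** *For every polynomial statistic on every convex class $\mathcal P$,*
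$$\operatorname{elic}(T)=\operatorname{rk}(T).$$
*If the rank is finite and $\varphi=(\varphi_1,\dots,\varphi_e)$ is a basis of the span, then the loss $|r|^2-2r\cdot\varphi(y)$ attains it.*

**Theorem 2.** *With $T$ and $\varphi$ as above, suppose that a regular loss of dimension $\operatorname{rk}(T)<\infty$ has unique minimizers and indirectly elicits $T$. Then $\Gamma(P)=\gamma(E_P\varphi)$ for some function $\gamma$. Moreover, on the interior $\mathcal M$ of $\{E_P\varphi:P\in\mathcal P\}$, the loss has Bregman form:*
$$L(\gamma(t),P)=E_Pc-G(t)-G'(t)\cdot(E_P\varphi-t)\qquad(t\in\mathcal M,\ P\in\mathcal P).$$
*Here $G$ is convex, $G'(t)\in\partial G(t)$, and $c$ is a fixed integrable function.*

The method also applies to non-polynomial statistics with expectations as nuisance parameters.

**Theorem 3.** *Let $\theta(P)=E_P\varphi\in\mathbb R^k$ and $T(P)=E_Pu(\theta(P),Y)$. Suppose that, for each $P$, the function $t\mapsto E_Pu(t,Y)$ is real analytic on a fixed open set containing $\theta(\mathcal P)$. Put*
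$$e=\dim\operatorname{span}\bigl(\{\varphi_1,\dots,\varphi_k\}\cup\{u(t,\cdot):t\in\theta(\mathcal P)\}\bigr).$$
*Then $\operatorname{elic}(\theta,T)=e$. Every regular loss that indirectly elicits $T$ alone has dimension at least $e-k$.*

Section 6 derives the following consequences.

| Statistic | Estimating equations that suffice | Elicitation complexity |
|---|---|---|
| $E\prod_{i=1}^k(Y_i-EY_i)$, $k\ge2$ | $k+1$ | $2^k-1$ |
| Kurtosis | $3$ | $4$ |
| Mean absolute deviation, semivariance | $2$ | $\infty$ |
| CoVaR, marginal expected shortfall | $2$ | $\infty$ |

### 1.4 The idea

A low-dimensional loss has a Bayes risk that is affine along many segments, and $T$ is constant on each of them. Our main step, Theorem 6, shows that a generic such segment points in a direction along which $T$ is constant *everywhere*.

After a partial Legendre transform, the segment directions become generalized gradients of a difference of convex functions. The identity $\partial_v^{j+1}T\equiv0$ for these directions $v$ is then a system of Hamilton–Jacobi equations. Following its characteristics gives $\partial_v^jT\equiv0$. We descend from $j=\deg T$ to $j=1$. The idea of translating in the space of loss coefficients comes from [J26], where the mean supplies one fixed direction of translation.

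## 2. Flat segments of the Bayes risk

A *mixture model* is an affine map $x\mapsto P_x$ from a nonempty open convex set $U\subseteq\mathbb R^n$ into $\mathcal P$. An example is the relative interior of the convex hull of finitely many distributions. We write $T(x)$ for $T(P_x)$. The negative Bayes risk
$$f(x)=\max_{r\in\mathcal R}\bigl(-L(r,P_x)\bigr)$$
is finite and convex on $U$, hence continuous. A nondegenerate segment is **flat** if $f$ is affine on it.

**Lemma 4.**

(a) *If $L$ indirectly elicits $T$, then $T$ is constant on every flat segment.*

(b) *Let $L$ be regular of dimension $d$. Suppose that $\bar B(x,\rho)\subset U$ and that $W\subseteq\mathbb R^n$ is a subspace of dimension $d+1$. Then $[x-v,x+v]$ is flat for some $v\in W$ with $|v|=\rho$.*

*Proof.* (a) Let $r$ be optimal at the midpoint. The function $z\mapsto f(z)+L(r,P_z)$ is affine and nonnegative on the segment, and it vanishes at the midpoint. So it vanishes throughout, and $T=\psi(r)$ on the segment. (Compare [FK21, Lemma 8].)

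(b) In the identifiable case, put $r=\Gamma(x)$. The map $v\mapsto E_{P_{x+v}}V(r,Y)$ extends to a linear map $W\to\mathbb R^d$. Take $v$ of length $\rho$ in its kernel. Then $r$ is optimal on the whole segment.

In the other two cases, fix $\varepsilon>0$. There is a continuous map $r_\varepsilon:\bar B(x,\rho)\to\mathcal R$ with
$$L(r_\varepsilon(z),P_z)\le -f(z)+\varepsilon .$$
In the continuous case, use $\Gamma$. In the convex case, a report optimal at one point is $\varepsilon$-optimal nearby, and we average such reports with a partition of unity.

The Borsuk–Ulam theorem gives $v\in W$ with $|v|=\rho$ and $r_\varepsilon(x+v)=r_\varepsilon(x-v)$. Call this report $r$. Then
$$f(x+v)+f(x-v)\le-2L(r,P_x)+2\varepsilon\le2f(x)+2\varepsilon .$$
Let $\varepsilon\to0$ and take a limit point of the vectors $v$. Equality at the midpoint makes the convex function $f$ affine on the limiting segment. ∎

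## 3. Characteristics for differences of convex functions

If a smooth function $w$ solves $H(\nabla w)=0$, then $\nabla w$ is constant along lines in the direction $\nabla H(\nabla w)$. We need this for differences of convex functions.

The construction below is Fu's differential cycle [Fu89], which exists for such functions by Pokorný and Rataj [PR13]. Its invariance is a version of the involutivity principle (compare [KS90]). We give a direct proof.

**Lemma 5.** *Let $w_0,w_1$ be Lipschitz convex functions on $\mathbb R^l$, $l\ge1$. There is a closed set $\Lambda\subset\mathbb R^l\times\mathbb R^l$ with the following properties, where $\Lambda_\Omega=\Lambda\cap(\Omega\times\mathbb R^l)$.*

(a) *If $(p,a)\in\Lambda$, then $a\in\partial w_1(p)-\partial w_0(p)$. Also, $\Lambda_\Omega\neq\emptyset$ for every nonempty open $\Omega$.*

(b) *Let $\Omega$ be open, and let $H\in C^\infty(\mathbb R^l)$ satisfy $H(b)=0$ for all $(p',b)\in\Lambda_\Omega$. If $(p,a)\in\Lambda$ and $[p,p+\nabla H(a)]\subset\Omega$, then $(p+\nabla H(a),a)\in\Lambda$.*

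*Proof.* Let $w_s^\varepsilon$ be mollifications, with Hessians $M_s\succeq0$. Let $\Sigma_\varepsilon$ be the graph of $\nabla(w_1^\varepsilon-w_0^\varepsilon)$, oriented by the $p$ coordinates. Its $a$ coordinates are uniformly bounded.

Put $A=M_1-M_0$ and $J=I+M_0+M_1$. Since $I\preceq J$ and $-J\preceq A\preceq J$, the matrix $J^{-1/2}(I+iA)J^{-1/2}$ has norm at most $2$. The area element of $\Sigma_\varepsilon$ therefore satisfies
$$\sqrt{\det(I+A^2)}=|\det(I+iA)|\le2^l\det J .$$
Now $\det J$ is the Jacobian of the injective map $p\mapsto p+\nabla w_0^\varepsilon(p)+\nabla w_1^\varepsilon(p)$, which moves points a uniformly bounded distance. So the area of $\Sigma_\varepsilon$ over each bounded set is bounded independently of $\varepsilon$.

By weak compactness of measures, there is a sequence $\varepsilon\to0$ along which
$$S(\alpha)=\lim\int_{\Sigma_\varepsilon}\alpha$$
exists for all compactly supported continuous $l$-forms $\alpha$. The functional $S$ is a vector-valued Radon measure. Let $\Lambda$ be its support, and put $\omega=\sum_i dp_i\wedge da_i$. Then $S$ annihilates three kinds of forms:

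1. differentials of compactly supported smooth forms, by Stokes' theorem;
2. multiples of $\omega$, because $\omega$ vanishes on gradient graphs;
3. forms that vanish at every point of $\Lambda$.

Every point of $\Lambda$ is a limit of points of the graphs $\Sigma_\varepsilon$. Limits of gradients of $w_s^\varepsilon$ are subgradients of $w_s$. This proves the first part of (a). For the second, let $\chi(a)$ be a cutoff equal to $1$ on a large ball. Then $S(\zeta(p)\chi(a)\,dp_1\wedge\dots\wedge dp_l)=\int\zeta$ for every test function $\zeta$.

For (b), let $X=\sum_i\partial_iH(a)\,\partial/\partial p_i$. Its flow is $\Phi_t(p,a)=(p+t\nabla H(a),a)$, and $\iota_X\omega=dH$. Let $\alpha$ be a smooth $l$-form with compact support in $\Omega\times\mathbb R^l$. On $\mathbb R^{2l}$, wedging with $\omega$ is a pointwise isomorphism from $(l-1)$-forms to $(l+1)$-forms (the linear Lefschetz isomorphism). Hence $d\alpha=\omega\wedge\beta$ for a smooth $\beta$ supported in the support of $\alpha$. Cartan's formula gives
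$$\mathcal L_X\alpha=d(\iota_X\alpha+H\beta)+\omega\wedge\iota_X\beta-H\,d\beta .$$
These three terms are of kinds 1, 2 and 3. Thus $S(\mathcal L_X\alpha)=0$.

Choose $\alpha$ supported in a small neighborhood of $(p,a)$ with $S(\alpha)\ne0$. For $0\le t\le1$, the form $\alpha_t=\Phi_{-t}^*\alpha$ is supported in $\Omega\times\mathbb R^l$. Therefore
$$\tfrac{d}{dt}S(\alpha_t)=-S(\mathcal L_X\alpha_t)=0,$$
and $S(\alpha_1)\neq0$. So $\Lambda$ meets every neighborhood of $\Phi_1(p,a)$. ∎

## 4. The rigidity theorem

In this section $f$ is any finite convex function on an open convex set $U\subseteq\mathbb R^n$. We use two standard facts.

- A subgradient of the restriction of $f$ to an affine subspace extends to a subgradient of $f$ [R70, Theorem 23.9].
- Let $\ell\le f$ be affine with $\ell(x)=f(x)$. The *contact set* $\{f=\ell\}$ is convex. It contains every flat segment with midpoint $x$, by the argument of Lemma 4(a).

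By the second fact,
$$K(x)=\{v:\ f\text{ is affine on }[x-\varepsilon v,x+\varepsilon v]\text{ for some }\varepsilon>0\}$$
is a linear subspace, and $f$ is affine near $x$ on $x+K(x)$. For smooth $T:U\to\mathbb R^q$, define the subspace
$$\operatorname{Inv}(T)=\{v:\ \partial_vT\equiv0\text{ on }U\}.$$

**Theorem 6 (rigidity).** *Let $T:U\to\mathbb R^q$ be real analytic, and assume the following.*

(R1) *$T$ is constant on every flat segment.*

(R2) *There is $j_0\ge1$ such that $\partial_v^{j_0}T\equiv0$ on $U$ whenever $v$ is the direction of a flat segment.*

*Then $K(x)\subseteq\operatorname{Inv}(T)$ for all $x$ in a dense $G_\delta$ subset of $U$.*

Condition (R2) holds automatically for polynomials. Treating coordinates separately, we may assume $q=1$. We begin with the case of one flat direction.

**Proposition 7.** *Assume (R1) and (R2), with $U\subseteq\mathbb R^l\times\mathbb R$ and $l\geq1$. Write points as $(x,s)$, and suppose that:*

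(i) *for every $x$ near $0$ there is $a(x)\in\mathbb R^l$ such that $\{(x+sa(x),s):|s|\le1\}$ is a flat segment, and $a(x)\to a(0)=0$ as $x\to0$;*

(ii) *$0$ is not the midpoint of a flat segment of $g=f(\cdot,0)$.*

*Then $\partial_sT\equiv0$.*

*Proof.* Choose a closed ball $B$ centered at $0$ with $B\times[-1,1]\subset U$. Let $D$ be the closed ball of radius $\delta$ centered at $0$, and put $\eta=\sup_D|a(x)|$. Take $\delta$ so small that $\delta+\eta$ is less than the radius of $B$.

For $s=0,1$, define the Lipschitz convex function
$$w_s(p)=\max_{x\in B}\{p\cdot x-f(x,s)\}.$$
Its subdifferential $\partial w_s(p)$ is the set of maximizers. Take $\Lambda$ from Lemma 5, and define the open set
$$\Omega=\Bigl\{p:\ \min_{x\in D}\,(g(x)-p\cdot x)<\min_{x\in\partial D}\,(g(x)-p\cdot x)\Bigr\}.$$
For $p\in\Omega$ and $x\in B$, convexity along the segment from an interior minimizer to $x$ shows that
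$$g(x)-p\cdot x<\min_{z\in\partial D}(g(z)-p\cdot z)\quad\Longrightarrow\quad x\in\operatorname{int}D. \tag{1}$$
In particular, $\partial w_0(p)\subset\operatorname{int}D$ for $p\in\Omega$.

**Step 1: $\Omega$ is nonempty.** Let $\hat g:D\to\mathbb R$ be the lower boundary of the compact convex hull of the graph of $g|_{\partial D}$. It is convex, and $\hat g\ge g$.

Suppose that $\hat g(0)=g(0)$. Then $(0,g(0))$ is a convex combination, with positive weights, of points $(z_i,g(z_i))$ with $z_i\in\partial D$. An affine function supporting $g$ at $0$ must touch $g$ at each $z_i$. So $0$ lies inside a flat segment, contrary to (ii).

Hence $\hat g(0)>g(0)$. Every subgradient of $\hat g$ at $0$ then lies in $\Omega$.

**Step 2: points of $\Lambda$ give flat directions.** Let $(p,a)\in\Lambda$ and $x\in\partial w_0(p)\cap D$. We do not assume $p\in\Omega$ here. We claim that $v=(a,1)$ is the direction of a flat segment, and that
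$$\partial_v^jT(x,0)=0\qquad\text{for all }j\ge1. \tag{2}$$

Since $x$ is interior to $B$, we have $p\in\partial g(x)$. Extend $p$ to an affine minorant $\ell(z,s)=p\cdot z+\tau s+c$ of $f$ that touches at $(x,0)$. Let $C$ be its contact set. By (i), $C$ contains $(x\pm a(x),\pm1)$. So it meets both $B\times\{0\}$ and $B\times\{1\}$, and consequently
$$\partial w_s(p)=\{z\in B:(z,s)\in C\}\qquad(s=0,1).$$

By Lemma 5(a), $a=z_1-z_0$ with $z_s\in\partial w_s(p)$. Thus $v$ is the difference of two points of $C$, so it is the direction of a flat segment. By (R1), $T$ is constant on $C$. By analyticity, it is constant on $U\cap\operatorname{aff}C$. This proves (2).

If $p\in\Omega$, we can also bound $a$. The midpoint of $(z_1,1)$ and $(x-a(x),-1)$ lies in $C\cap(B\times\{0\})$, hence in $D\times\{0\}$. This gives $|z_1|\le3\delta+\eta$. Since $|z_0|\le\delta$,
$$|a|\le4\delta+\eta\qquad\text{for all }(p,a)\in\Lambda_\Omega. \tag{3}$$

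**Step 3: descent.** Consider the statement
$$(\mathrm A_j)\qquad \partial_{(a,1)}^jT\equiv0\text{ on }U\quad\text{for every }(p,a)\in\Lambda_\Omega .$$
Step 2 and (R2) give $(\mathrm A_{j_0})$. We show that $(\mathrm A_{j+1})$ implies $(\mathrm A_j)$ when $j\ge1$.

Fix $(p,a)\in\Lambda_\Omega$. Put $v=(a,1)$, $F=\partial_v^jT$, and
$$N=\operatorname{span}\{\nabla_xF(y):y\in U\}\subseteq\mathbb R^l .$$
For each $y\in U$, consider the polynomial in $b$ given by
$$H_y(b)=\tfrac1{j+1}\,\partial_{(b,1)}^{j+1}T(y).$$
It vanishes on $\Lambda_\Omega$ by $(\mathrm A_{j+1})$, and $\nabla H_y(a)=\nabla_xF(y)$. Applying Lemma 5(b) to linear combinations of the $H_y$ gives
$$\xi\in N,\quad[p,p+\xi]\subset\Omega\quad\Longrightarrow\quad(p+\xi,a)\in\Lambda. \tag{4}$$

Write $G(x)=g(x)-p\cdot x$. The set
$$O=\{z\in\operatorname{int}D:\ G(z)<\min\nolimits_{\partial D}G\}$$
is nonempty and open. Fix $z\in O$, and let $x$ minimize $G$ on $B\cap(z+N^\perp)$. By (1), $x\in O$. Zero is a subgradient at $x$ of the restriction of $G$ to $z+N^\perp$. Extending it gives $\xi\in N\cap\partial G(x)$. Thus $x\in\partial w_0(p+\xi)$.

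For $0\le t<1$ and $z'\in\partial D$,
$$G(z')-t\xi\cdot z'=(1-t)G(z')+t\bigl(G(z')-\xi\cdot z'\bigr)>G(x)-t\xi\cdot x .$$
So $p+t\xi\in\Omega$ for $0\le t<1$. By (4) and the closedness of $\Lambda$, we get $(p+\xi,a)\in\Lambda$. Now (2), applied at $p+\xi$, gives $F(x,0)=0$. Since $z-x\in N^\perp$, we also have $F(z,0)=0$.

Thus $F$ vanishes on $O\times\{0\}$. Also $\partial_vF\equiv0$ by $(\mathrm A_{j+1})$, and $v$ is transverse to $\{s=0\}$. Hence $F$ vanishes on a nonempty open subset of $U$, and therefore on all of $U$. This proves $(\mathrm A_j)$.

**Step 4: conclusion.** We have proved $(\mathrm A_1)$, and $\Lambda_\Omega$ is nonempty by Step 1. By (3), $\partial_{(a,1)}T\equiv0$ for some $a$ with $|a|\le4\delta+\eta$. Let $\delta\to0$. Then $\eta\to0$, and we obtain $\partial_sT\equiv0$. ∎

*Proof of Theorem 6.* Let $E_{k,i}$ be the set of points at distance at least $2/i$ from $\mathbb R^n\setminus U$ that are centers of a $k$-dimensional disc of radius $1/i$ on which $f$ is affine. This set is closed, by continuity of $f$ and compactness of the Grassmannian. By Baire's theorem,
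$$U^*=U\setminus\bigcup_{k,i}\partial E_{k,i}$$
is a dense $G_\delta$ subset of $U$.

Fix $x_0\in U^*$, and put $K=K(x_0)$ and $k=\dim K$. For some $i$, the point $x_0$ lies in $E_{k,i}$, hence in its interior. For each $x$ near $x_0$, choose a disc as in the definition, with direction space $K_x$. Every limit of the spaces $K_x$ as $x\to x_0$ is a $k$-dimensional subspace of $K$. Therefore $K_x\to K$.

Suppose that $v\in K$ and $\partial_vT(y)\ne0$ for some $y\in U$. Rescale so that $|v|<1/(2i)$. By (R1) and analyticity, $T$ is constant on $U\cap(x_0+K)$, so $y-x_0\notin K$. Choose a linear complement $M$ of $K$ that contains $y-x_0$. Restrict $f$ and $T$ to the slice
$$(x,s)\mapsto x_0+x+sv,\qquad x\in M .$$

For small $x\in M$, the space $K_{x_0+x}$ is complementary to $M$. It therefore contains a unique vector $v+a(x)$ with $a(x)\in M$, and $a(x)\to0$. This verifies (i) of Proposition 7. Condition (ii) holds because $M\cap K=\{0\}$.

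So $\partial_vT$ vanishes on the slice. The slice contains $y$, a contradiction. ∎

**Corollary 8.** *Let $f$ be the negative Bayes risk of a regular loss of dimension $d$ on a mixture model $U\subseteq\mathbb R^n$. If an analytic map $T$ satisfies (R1) and (R2), then*
$$d\ge n-\dim\operatorname{Inv}(T)=\dim\operatorname{span}\{\partial_1T,\dots,\partial_nT\},$$
*where the span is the ordinary span of maps on $U$.*

*Proof.* Otherwise some subspace $W$ of dimension $d+1$ meets $\operatorname{Inv}(T)$ only in $0$. By Lemma 4(b), $W\cap K(x)\ne\{0\}$ for every $x$. This contradicts Theorem 6. ∎

## 5. Proofs of the main theorems

*Proof of Theorem 1.* For $P,Q\in\mathcal P$, the measure $Q\otimes P^{\otimes(m-1)}$ is dominated by a multiple of $((P+Q)/2)^{\otimes m}$. So $h_P$ is defined $Q$-almost everywhere and is $Q$-integrable. Along a segment $P_t=(1-t)P+tQ$,
$$\tfrac d{dt}T(P_t)=m\int h_{P_t}\,d(Q-P). \tag{5}$$

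If $\varphi$ is a basis and $E_P\varphi=E_Q\varphi$, then (5) vanishes identically. Hence $E_P\varphi$ determines $T(P)$. The quadratic loss in the statement has the unique minimizer $E_P\varphi$ and belongs to all three classes. This proves the upper bound.

For the lower bound, take any finite $e\le\operatorname{rk}(T)$. Choose independent functions $\varphi_1,\dots,\varphi_e$, with $\varphi_i$ a coordinate of some $h_{P_i}$. By independence, there are $Q_0,\dots,Q_e\in\mathcal P$ whose vectors $E_{Q_i}\varphi$ are affinely independent. Let $\Delta\subseteq\mathcal P$ be any polytope containing all the $P_i$ and $Q_i$. Use its relative interior as the mixture model $U$, and identify directions $v$ with signed measures.

On $U$, the statistic $T$ is a polynomial. If $v\in\operatorname{Inv}(T)$, then the polynomial $\partial_vT$ also vanishes at each $P_i$, so $\int\varphi_i\,dv=0$. Thus
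$$\operatorname{Inv}(T)\subseteq\Bigl\{v:\int\varphi\,dv=0\Bigr\}, \tag{6}$$
and the right side has codimension $e$. Lemma 4(a) and Corollary 8 give $d\ge e$. ∎

*Proof of Theorem 2.* Changing the basis changes $E_P\varphi$ by an invertible affine map. So we may take $\varphi$, $\Delta$ and $U$ as in the last proof, with $e=d=\operatorname{rk}(T)$. Equality then holds in (6). Call this subspace $K$, and let $M$ be a complement, so that $\dim M=d$.

Fix a unit vector $v\in K$, and apply Lemma 4(b) to $W=M+\mathbb Rv$. On the dense set from Theorem 6, we have $K(x)\cap W\subseteq\mathbb Rv$. At such points, $[x-\rho v,x+\rho v]$ is flat whenever $\bar B(x,\rho)\subset U$. By continuity, $f$ is affine on every segment in $U$ parallel to $v$.

Each local mollification $f^\varepsilon$ satisfies $\partial_v^2f^\varepsilon=0$. Its Hessian is positive semidefinite, so $\nabla\partial_vf^\varepsilon=0$. Hence the slope $\partial_vf$ is constant on $U$. If $r$ is optimal at some point of $U$, then $-L(r,\cdot)$ has this same slope along $v$. Consequently,
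$$L(r,\cdot)-L(r',\cdot)\text{ is constant along }K\text{ if }r,r'\text{ are each optimal somewhere in }U. \tag{7}$$

Now let $E_P\varphi=E_Q\varphi$, and include $P$ and $Q$ in $\Delta$. The function $f$ is convex and lower semicontinuous on $\Delta$, so it is continuous along segments. Contracting $[P,Q]$ toward a point of $U$ gives flat segments. In the limit, $[P,Q]$ is flat. As in Lemma 4(a), the report optimal at its midpoint is optimal at both ends. By uniqueness, $\Gamma(P)=\Gamma(Q)$. This defines $\gamma$.

Fix $t_0\in\mathcal M$ and put $c=L(\gamma(t_0),\cdot)$. Given $t\in\mathcal M$, enlarge $\Delta$ until its image under $P\mapsto E_P\varphi$ contains $t$ and $t_0$ in its interior. Both $\gamma(t)$ and $\gamma(t_0)$ are then optimal somewhere in $U$. Since $\Delta$ may include any two given distributions, (7) shows that
$$E_Pc-L(\gamma(t),P)=\ell_t(E_P\varphi)\qquad(P\in\mathcal P)$$
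for an affine function $\ell_t$. Optimality gives $\ell_t(t)=\max_{t'\in\mathcal M}\ell_{t'}(t)$. Take $G=\max_{t'}\ell_{t'}$ and $G'(t)=\nabla\ell_t$. ∎

*Proof of Theorem 3.* If $e<\infty$, the expectations of a basis determine $\theta(P)$ and every $E_Pu(t,Y)$ with $t\in\theta(\mathcal P)$. This gives the upper bound.

For the lower bound, select finitely many independent functions from the $\varphi_i$ and the $u(\theta(P),\cdot)$. Build a polytope $\Delta$ as before, including the distributions $P$ used in this selection. On its relative interior $U$, write $P_x=\sum_i\lambda_i(x)R_i$, with $R_i\in\mathcal P$ and affine coefficients $\lambda_i$. Then
$$T(x)=\sum_i\lambda_i(x)E_{R_i}u(\theta(x),Y)$$
is analytic. If $\partial_v\theta=0$, then
$$\partial_vT(x)=\int u(\theta(x),\cdot)\,dv,\qquad\partial_v^2T\equiv0. \tag{8}$$

Suppose that a regular loss indirectly elicits $(\theta,T)$. Lemma 4(a) gives (R1). In particular, every flat direction satisfies $\partial_v\theta=0$, so (8) gives (R2). By (8) and continuity up to the boundary of $\Delta$, every $v\in\operatorname{Inv}(\theta,T)$ annihilates all the selected functions. Corollary 8 gives $d\ge e$.

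Finally, suppose that $L$ indirectly elicits $T$ alone. The loss $L(r,y)+|t|^2-2t\cdot\varphi(y)$ has dimension $d+k$, lies in the same class, and indirectly elicits $(\theta,T)$. So $d+k\ge e$. ∎

## 6. Consequences

### 6.1 Central moments and cumulants

**Corollary 9.** *Let $Y\in\mathbb R^k$, and let $\alpha$ be a multi-index with $|\alpha|\ge2$. Suppose that the vectors of raw moments $x_\beta=E_PY^\beta$, $0\ne\beta\le\alpha$, exist and have full affine span as $P$ ranges over $\mathcal P$. Then the central moment $\mu_\alpha$ and the cumulant $\kappa_\alpha$ satisfy*
$$\operatorname{elic}(\mu_\alpha)=\operatorname{elic}(\kappa_\alpha)=\prod_{i=1}^k(\alpha_i+1)-1 .$$

*Proof.* Reporting all the $x_\beta$ gives the upper bound. For the lower bound, use a mixture model with the $x_\beta$ as coordinates.

Give $x_\beta$ the vector weight $\beta$. Both statistics are polynomials homogeneous of weight $\alpha$. Their derivatives with respect to $x_\beta$ have weight $\alpha-\beta$, so the nonzero derivatives are linearly independent. By Corollary 8, it suffices to check that every variable occurs.

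In $\kappa_\alpha$, the monomial $x_\alpha$ has coefficient $1$. Each $x_\beta x_{\alpha-\beta}$ with $\beta\ne0,\alpha$ has a negative coefficient. With $\bar y$ denoting the mean vector,
$$\mu_\alpha=(1-|\alpha|)(-\bar y)^\alpha+\sum_{\beta\le\alpha,\ |\beta|\ge2}\binom\alpha\beta x_\beta(-\bar y)^{\alpha-\beta}.$$
Again every variable occurs. ∎

**Corollary 10.** *In Corollary 9, let $k=1$ and $\alpha=n\ge3$, and suppose that the variance $\sigma^2$ is positive on $\mathcal P$. Then*
$$\operatorname{elic}(\mu_n/\sigma^n)=\operatorname{elic}(\kappa_n/\sigma^n)=n .$$

*Proof.* The raw moments give the upper bound. For the lower bound, we adapt a reduction from [J26].

Let $A$ be $\mu_n$ or $\kappa_n$. Let $c_1$ be its coefficient of $x_1^n$ as a polynomial in raw moments. Let $c_2$ be its coefficient of $\mu_2^{n/2}$ as a polynomial in $\mu_2,\dots,\mu_n$, with $c_2=0$ for odd $n$. The statistic $s=A/\sigma^n$ is strictly increasing in $x_n$. So we can restrict to a ball of moment vectors on which $s^2\notin\{0,c_1^2,c_2^2\}$.

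On a flat segment $x+tv$, the value $s$ is constant, and $A^2=s^2(\sigma^2)^n$ is a polynomial identity in $t$. The coefficients of $t^{2n}$ give
$$c_1^2v_1^{2n}=(-1)^ns^2v_1^{2n},$$
so $v_1=0$. All central moments are now affine in $t$. The coefficients of $t^n$ give $c_2^2v_2^n=s^2v_2^n$, so $v_2=0$.

Thus $\sigma$, and hence $A$, is constant on every flat segment. Corollary 8 applied to $A$ gives $d\ge n$. ∎

A vector of separately elicitable continuous properties is elicited by the sum of their losses, and that sum lies in the continuous class. So the case $n=4$ proves the kurtosis conjecture of [LPS08].

### 6.2 An infinite gap between identification and elicitation

**Corollary 11.** *Let $\mathcal P$ contain all finite mixtures of the normal laws $N(\mu,1)$. Then the mean absolute deviation $E|Y-EY|$ and the semivariance $E(EY-Y)_+^2$ have infinite elicitation complexity.*

*Proof.* Restrict to these mixtures, and apply Theorem 3 with $\theta$ the mean and $u(t,y)=|y-t|$ or $(t-y)_+^2$. We have $E_{N(\mu,1)}u(t,Y)=A(t-\mu)$, where $A''$ or $A'''$, respectively, is twice the standard normal density. So $A$ is analytic. Distinct translates of the normal density are linearly independent, so $e=\infty$. ∎

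Each of these statistics is identified jointly with the mean by $V((t,c),y)=(y-t,\ u(t,y)-c)$.

Next, fix $\alpha,\beta\in(0,1)$, and consider the law of $Y$ given $X\ge\mathrm{VaR}_\beta(X)$. As in [FH], its $\alpha$-quantile is CoVaR, its expected shortfall at level $\alpha$ is CoES, and its mean is the marginal expected shortfall MES.

**Corollary 12.** *Let $\mathcal P$ contain all laws on $[0,1]^2$ with smooth positive densities. Then CoVaR, CoES and MES have infinite elicitation complexity.*

*Proof.* Let $\chi_\alpha,\chi_\beta\ge0$ be smooth, compactly supported in $(0,1)$, and equal to $1$ near $\alpha$ and $\beta$, respectively. For small $(t,c_1,\dots,c_N)$, the distribution functions
$$F(x,y)=xy-t\chi_\beta(x)y+\chi_\beta(x)\chi_\alpha(y)\sum_{j=1}^Nc_jx^j$$
have smooth positive densities and form a mixture model. On this model $\mathrm{VaR}_\beta(X)=\beta+t$. The conditional distribution function of $Y$ is $y-\Pi\chi_\alpha(y)$, where
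$$\Pi=\frac1{1-\beta}\sum_{j=1}^Nc_j(\beta+t)^j .$$

Hence $\mathrm{CoVaR}=\alpha+\Pi$ and $\mathrm{MES}=\frac12+\Pi\int_0^1\chi_\alpha$. Also, CoES is a smooth function of $\Pi$ whose derivative at $0$ is $(1-\alpha)^{-1}\int_\alpha^1\chi_\alpha>0$. On a small model, each of the three statistics therefore determines the polynomial $\Pi$.

The $N$ derivatives $\partial\Pi/\partial c_j$ are linearly independent. Corollary 8 gives $d\ge N$ for every $N$. ∎

Ordinary expected shortfall becomes elicitable after adding one coordinate [FZ16]. For these systemic risk measures, no finite number of added coordinates suffices within the regular classes.

### 6.3 Which polynomial vectors are elicitable?

Call $T$ *elicitable* if $T(P)$ itself is the unique minimizer of some expected loss.

**Corollary 13.** *Every elicitable polynomial statistic $T:\mathcal P\to\mathbb R^d$ is a function of at most $d$ expectations. If $\mathcal P$ is a mixture model on which a polynomial statistic $T:\mathcal P\to\mathbb R^d$ has Jacobian of rank $d$ everywhere, then $T$ is elicitable if and only if it is an injective function of $d$ expectations.*

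*Proof.* A loss eliciting $T$ lies in the continuous class, so Theorem 1 gives $\operatorname{rk}(T)\le d$. Write $T=\Psi(E_P\varphi)$.

Under the Jacobian condition, $\operatorname{rk}(T)=d$ and $\Psi$ is a local diffeomorphism. Its fibers are convex, because the level sets of an elicitable statistic are convex. They are therefore single points. For the converse, relabel the reports of the quadratic loss. ∎

## 7. Scope

Theorem 1 does not extend to rational functions of expectations, and (R2) cannot be dropped from Theorem 6. For $Y_2>0$, the convex loss $y_2r^2-2y_1r$ elicits $EY_1/EY_2$ in dimension one, although the influence functions generally span two dimensions.

All results concern exact elicitation by a loss of one observation. The characterization of elicitable non-polynomial vector statistics remains open.
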